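\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{section}

\newcommand{\la}{\longrightarrow}
\newcommand{\co}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ak}{\mathbb{A}}
\newcommand{\RHom}{\mathcal{RH}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Duality via \v Cech complexes and projective space]
{The Grothendieck duality theorem via \v Cech complexes and projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual proofs of Grothendieck duality take the right adjoint $f^!$ of
$Rf_*$ from a representability theorem. To show that it is local on the base
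they then call on a finiteness theorem for proper maps.

We give a proof which needs neither. The adjoint is the transpose of the
\v Cech complex. Its behaviour on coproducts is reduced, by a one-page
argument, to the cases of a closed immersion and of projective space. The
sheaf version of duality and the formula in terms of a dualizing complex
follow. The schemes need not be noetherian.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

For a proper morphism $f:X\la Y$, Grothendieck duality takes the form of an
isomorphism
\begin{equation}\label{duality}
Rf_*\RHom_X(x,f^!y)\la\RHom_Y(Rf_*x,y).
\end{equation}
Two things are being claimed: that $Rf_*$ has a right adjoint $f^!$, and that
this adjoint can be computed locally on $Y$. Write $D(qc/X)$ for the unbounded
derived category of quasi-coherent sheaves on $X$. Here is the theorem, in the
generality in which Neeman \cite{N1} proved it.

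\begin{theorem}\label{main}
Let $f:X\la Y$ be a morphism of quasi-compact, separated schemes.
\begin{itemize}
\item[(i)] The functor $Rf_*:D(qc/X)\la D(qc/Y)$ has a right adjoint $f^!$,
which preserves bounded-below complexes.
\item[(ii)] Suppose $f$ is proper and pseudo-coherent, and $y$ is bounded
below. Then \eqref{duality} is an isomorphism for every $x$, and the formation
of $f^!y$ commutes with restriction to quasi-compact open subsets of $Y$.
\item[(iii)] If $f$ is proper, pseudo-coherent and of finite Tor-dimension,
then $f^!$ respects coproducts.
\item[(iv)] Whenever $f^!$ respects coproducts, the conclusions of
\textup{(ii)} hold for all $y$, and there is a natural isomorphism
$Lf^*y\otimes^Lf^!\co_Y\simeq f^!y$. Conversely, such an isomorphism forces
$f^!$ to respect coproducts.
\end{itemize}
\end{theorem}

\noindent
In \cite{N1} these are, in order, Example 4.2, Proposition 6.3, Example 5.2,
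and Theorem 5.4 together with Proposition 6.2.

The first proof of duality \cite{H} built $f^!$ from local pieces. Deligne
\cite{D} and Verdier \cite{V} replaced this by a global argument, which Lipman
\cite{L} extended to non-noetherian schemes. Neeman's proof, on which the
later accounts \cite{N2,N3} are based, is short once three theorems are
granted. They are Brown representability, the compact generation of $D(qc/X)$
(which he derives from Thomason's localisation theorem), and Kiehl's
finiteness theorem \cite{Ki} for proper pseudo-coherent maps.

Lipman's route needs Kiehl's theorem too, and it is a substantial input. It
contains Grothendieck's coherence theorem, and is deduced from it by noetherian
approximation and descent. The recent proof of Hall and Li \cite{HL} replaces
the descent by derived algebraic geometry. Clausen and Scholze
\cite[Lecture XI]{Sch} obtain coherent duality without assuming finiteness,
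but to do so they first develop solid modules.

We use none of these theorems or theories. Apart from the elementary formalism
of derived functors, our inputs are K-injective resolutions over a ring, the
Koszul complex, and the cohomology of $\co(k)$ on $\pp^m$.

The idea is as follows. The earlier arguments study $f^!$ by mapping finite
objects into it, perfect or pseudo-coherent ones. One must then construct
enough of them on $X$, and prove that their direct images are finite. We allow
every complex as a test object, asking only that it should not detect any
failure of $f^!$ to respect coproducts. Having dropped finiteness, we may cut a
complex into pieces which are direct images from affine open sets. Each piece
lifts to $X\times_YP$, with $P$ a product of projective spaces. Locally on $P$
the lift either vanishes or lives on a closed subscheme which embeds in $P$.
So only projective spaces and closed immersions have to be examined, and for
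these the question is easy.

Section~\ref{prelim} contains standard material. Section~\ref{adjoint} proves
(i). Its method is Deligne's, see also \cite[\S4.1]{L}: represent $Rf_*$ by a
finite complex of exact functors and take adjoints term by term. With the
\v Cech complex these adjoints can be written down, so no adjoint functor
theorem is needed. The modules which appear are familiar from Positselski's
inverse image of contraherent cosheaves \cite{P}.

The new argument is in Section~\ref{coproducts}. It borrows the closure of a
graph in a product of projective spaces from the proof of Chow's lemma
\cite[II, 5.6.1]{EGA}, although the lemma itself is not used. Factoring through
a regularly immersed graph is also an old device; compare
\cite[Proposition 2.5]{LN}. Treating coproducts first, and finiteness as a
consequence, is the order followed by Clausen and Scholze in complex geometry
\cite[Theorems 12.17 and 12.18]{CS}.

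Sections~\ref{sheaf} and \ref{dualizing} deduce the rest. The insight that
everything follows from the behaviour of coproducts is Neeman's, and we follow
his outline, with compact generation taken out. As in \cite{N1}, base change is
proved for open immersions. Brown representability for abstract triangulated
categories, which is the tool of \cite{N1} and is applied there to $D$-modules
as well, is neither used nor reproved.

\section{Preliminaries}\label{prelim}

All schemes are quasi-compact and separated. Thus a morphism with affine source
is affine, and its direct image is exact on quasi-coherent sheaves. We
abbreviate $D(qc/X)$ to $D(X)$, and write $f_*$, $f^*$ and $\otimes$ for the
derived functors. Recall that $(gf)_*=g_*f_*$, and that for an open immersion
$j$ the functor $j^*$ is left adjoint to $j_*$, with $j^*j_*=1$. In particular
every complex on a quasi-compact open subset is a restriction. For such a
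subset $V\subset Y$ we keep the notation
\[
\begin{CD}
f^{-1}V @>{j'}>> X\\
@V{f_V}VV @VV{f}V\\
V @>{j}>> Y.
\end{CD}
\]
The category $D(X)$ is equivalent, compatibly with direct images, to the
derived category of $\co_X$-modules with quasi-coherent cohomology; see
\cite[Corollary 5.5]{BN} and \cite[\S3.9]{L}. We need this only to interpret
$\RHom$, $f^*$ and $\otimes$ in the last two sections.

Let $X=U_1\cup\dots\cup U_n$ be an affine open cover. For a non-empty
$\sigma\subset\{1,\dots,n\}$ put $U_\sigma=\bigcap_{i\in\sigma}U_i$. This is
affine. Let $j_\sigma:U_\sigma\la X$ be the inclusion, and put
$f_\sigma=fj_\sigma$. The exact functors
\begin{equation}\label{cech}
C^r=\bigoplus_{|\sigma|=r+1}f_{\sigma*}j_\sigma^*,\qquad 0\le r\le n-1,
\end{equation}
form the alternating \v Cech complex. Since the \v Cech resolution is finite,
the total complex $Cx$ of $C^0x\to\dots\to C^{n-1}x$ computes $f_*x$ for every
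$x$, bounded or not. One reads off that $f_*$ respects coproducts, that
$j^*f_*=f_{V*}j'^*$, and that $f_*$ takes $D^{\ge l}$ to $D^{\ge l}$ and
$D^{\le l}$ to $D^{\le l+n-1}$.

We use the Mayer--Vietoris principle in the following form.

\begin{lemma}\label{pieces}
Every $x\in D(X)$ is an iterated extension of complexes $x_\sigma$, one for
each non-empty $\sigma$, in a pattern which depends only on $n$. They have the
following properties.
\begin{itemize}
\item[(1)] $x_\sigma$ is the direct image of its restriction to $U_\sigma$,
hence also of its restriction to $U_i$ for any $i\in\sigma$.
\item[(2)] $x_\sigma$ is acyclic on $U_i$ for every $i\notin\sigma$.
\item[(3)] $x_\sigma$ is acyclic on any open set on which $x$ is, and lies in
$D^{\ge l}$ if $x$ does.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E_i=j_{i*}\co_{U_i}$, and let $F_i$ be the complex $\co_X\to E_i$ in
degrees $0$ and $1$. These are the usual idempotents of $U_i$ and of its
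complement, as in \cite{BF}. Their terms are flat, and for any complex $u$
there is a triangle $F_i\otimes u\to u\to E_i\otimes u\to\Sigma F_i\otimes u$.
Using these triangles for $i=1,\dots,n$ in turn exhibits $x$ as an iterated
extension of the complexes
\[
x_\sigma=\bigotimes_{i\in\sigma}E_i\;\otimes\;\bigotimes_{i\notin\sigma}F_i
\;\otimes\;x .
\]
Now (3) is clear, (2) holds because $F_i$ is contractible on $U_i$, and (1)
because tensoring with $\bigotimes_{i\in\sigma}E_i$ is the functor
$j_{\sigma*}j_\sigma^*$. Finally $x_\emptyset=0$, being acyclic on every $U_i$.
\end{proof}

\begin{reminder}\label{pc}
A morphism $f$ of finite type is \emph{pseudo-coherent} if the following holds.
Whenever an affine open $\Spec B\subset X$ maps into an affine open
$\Spec A\subset Y$, and $B$ is written as a quotient of $R=A[t_1,\dots,t_m]$,
the $R$-module $B$ has a resolution by finitely generated projectives. See
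\cite[Expos\'e III, \S1]{SGA6}. Over a noetherian base this is automatic.

If moreover $B$ has finite Tor-dimension $d$ over $A$, the resolution may be
taken finite. Indeed, any $R$-module $M$ has a Koszul resolution of length $m$
by sums of copies of $R\otimes_AM$, so $B$ has Tor-dimension at most $d+m$ over
$R$. A high syzygy is then finitely presented and flat, hence projective.
\end{reminder}

\section{The adjoint, written down}\label{adjoint}

Recall that a complex $I$ is \emph{K-injective} if the complex
$\Hom^\bullet(x,I)$ is acyclic for every acyclic $x$. In that case
$H^0\Hom^\bullet(x,I)$ is the group of maps $x\la I$ in the derived category,
for every $x$. Here all complexes consist of quasi-coherent sheaves.

Every object of $D(Y)$ is isomorphic to a K-injective complex. For affine $Y$
this is Spaltenstein's theorem on modules over a ring \cite{S}. The general
case follows by Lemma~\ref{pieces}. For the property passes to extensions, by
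taking mapping cones, and to direct images from affine open sets, because $j_*$
is exact and has an exact left adjoint.

\begin{theorem}\label{exists}
The functor $f_*:D(X)\la D(Y)$ has a triangulated right adjoint $f^!$. For
K-injective $I$, the object $f^!I$ is the total complex $C'I$ of
\[
C_{n-1}I\la\cdots\la C_0I,\qquad
C_rI=\bigoplus_{|\sigma|=r+1}
j_{\sigma*}\Hom_Y(f_{\sigma*}\co_{U_\sigma},I)^{\sim},
\]
with $C_r$ placed in degree $-r$.
\end{theorem}

\begin{proof}
Let $U_\sigma=\Spec B$, and let $N$ be a quasi-coherent sheaf on $Y$. The ring
$B$ acts on $f_{\sigma*}\co_{U_\sigma}$, which makes
$\Hom_Y(f_{\sigma*}\co_{U_\sigma},N)$ a $B$-module. For a $B$-module $M$ there
is an evident map
\[
\Hom_Y(f_{\sigma*}\widetilde M,N)\la
\Hom_B\bigl(M,\Hom_Y(f_{\sigma*}\co_{U_\sigma},N)\bigr).
\]
It is bijective for $M=B$. Both sides turn sums into products and cokernels
into kernels, so it is bijective for all $M$. Since $j_{\sigma*}$ is right
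adjoint to $j_\sigma^*$, we conclude that $C_r$ is right adjoint to the functor
$C^r$ of \eqref{cech}.

Define $C_{r+1}\la C_r$ to be the transpose of the \v Cech differential. Then
$\Hom(C^rx^a,I^b)=\Hom(x^a,C_rI^b)$ is an isomorphism of triple complexes.
Only finitely many $r$ occur, so totalizing with the usual signs gives
\[
\Hom^\bullet(Cx,I)\simeq\Hom^\bullet(x,C'I).
\]
If $x$ is acyclic then so is $Cx$. Hence $C'I$ is K-injective when $I$ is, and
on taking $H^0$ we obtain $\Hom_{D(Y)}(f_*x,I)=\Hom_{D(X)}(x,C'I)$.
\end{proof}

\begin{remark}\label{formal}
The formula shows that $f^!$ is linear over $\Gamma(Y,\co_Y)$. Passing to right
adjoints in $(gf)_*=g_*f_*$ and $j^*f_*=f_{V*}j'^*$ gives
\begin{equation}\label{open}
(gf)^!=f^!g^!\qquad\text{and}\qquad f^!j_*=j'_*f_V^!.
\end{equation}
If $y\in D^{\ge l}$ and $x\in D^{\le l-n}$, then
$\Hom(x,f^!y)=\Hom(f_*x,y)=0$. Therefore $f^!$ takes $D^{\ge l}$ to
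$D^{\ge l-n+1}$. This completes the proof of Theorem~\ref{main}(i).
\end{remark}

\section{Commuting with coproducts}\label{coproducts}

We treat two cases at once. In the \emph{unbounded case} every family
$\{y_\lambda\}$ of complexes is called \emph{admissible}. In the \emph{bounded
case} a family is admissible if all its members lie in $D^{\ge l}$ for a single
$l$. In either case, admissible families are preserved by suspension, by $f_*$
and $f^!$, and by the operations $x\mapsto x_\sigma$.

\begin{defin}
A complex $x\in D(X)$ is \emph{good for $f$} if $\Hom(x,-)$ takes the natural
map
\[
\theta_f:\bigoplus_\lambda f^!y_\lambda\la f^!\Bigl(\bigoplus_\lambda
y_\lambda\Bigr)
\]
to a bijection, for every admissible family in $D(Y)$. The morphism $f$ is
\emph{good} if every $x$ is good for $f$.
\end{defin}

The complexes good for $f$ form a triangulated subcategory, by the five lemma.
By Yoneda's lemma, $f$ is good exactly when $f^!$ respects admissible
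coproducts. Our aim is the following, which contains Theorem~\ref{main}(iii).

\begin{theorem}\label{proper}
Let $f$ be proper and pseudo-coherent. In the unbounded case, assume also that
$f$ has finite Tor-dimension. Then $f$ is good.
\end{theorem}

We need one formal lemma and two examples.

\begin{lemma}\label{rules}
Let $X'\stackrel e\la X\stackrel f\la Y$ be morphisms, and let $x'\in D(X')$.
\begin{itemize}
\item[(1)] If $e$ is good, then $x'$ is good for $fe$ if and only if $e_*x'$ is
good for $f$.
\item[(2)] If $f$ is good and $x'$ is good for $e$, then $x'$ is good for $fe$.
In particular, composites of good morphisms are good.
\item[(3)] Goodness is local on $Y$. That is, given a finite cover of $Y$ by
quasi-compact open sets $V$, a complex $x$ is good for $f$ if and only if each
$x|_{f^{-1}V}$ is good for $f_V$. Hence $f$ is good if and only if each $f_V$
is.
\end{itemize}
\end{lemma}

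\begin{proof}
The map $\theta_{fe}$ is the composite
\[
\bigoplus e^!f^!y_\lambda\xrightarrow{\ \theta_e\ }
e^!\Bigl(\bigoplus f^!y_\lambda\Bigr)\xrightarrow{\ e^!\theta_f\ }
e^!f^!\Bigl(\bigoplus y_\lambda\Bigr).
\]
In (1) the first map is invertible, and
$\Hom(x',e^!\theta_f)=\Hom(e_*x',\theta_f)$. In (2) the second map is
invertible. This proves both.

For (3), let $\{w_\lambda\}$ be an admissible family on a quasi-compact open
set $V$. As $j_*$ and $j'_*$ respect coproducts, \eqref{open} identifies
$\theta_f$ for the family $\{j_*w_\lambda\}$ with $j'_*\theta_{f_V}$ for the
family $\{w_\lambda\}$. So $x|_{f^{-1}V}$ is good for $f_V$ exactly when
$\Hom(x,\theta_f)$ is bijective for all admissible families of the form
$\{j_*w_\lambda\}$. This gives ``only if'', and allows us, in proving ``if'',
to refine the cover to an affine one. Lemma~\ref{pieces}, applied on $Y$ to
each $y_\lambda$, then writes any admissible family as an iterated extension of
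families of this form. The five lemma finishes the proof.
\end{proof}

\begin{lemma}\label{examples}
The following morphisms $f:X\la Y$ are good.
\begin{itemize}
\item[(1)] A closed immersion for which, locally on $Y$, the module $f_*\co_X$
has a resolution by finitely generated projectives. In the unbounded case the
resolution is required to be finite.
\item[(2)] The projection $\pp^m_Y\la Y$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{rules}(3) we may assume $Y$ affine, and in (1) that the
resolution exists on all of $Y$. For a line bundle $L$ on $X$, the functor
$\Hom(L,-)=H^0(X,L^{-1}\otimes-)$ respects coproducts. By adjunction, $L$ is
therefore good for $f$ as soon as $\Hom(f_*L,-)$ respects admissible
coproducts. When this happens, $H^*(X,L^{-1}\otimes u)=0$ for the cone $u$ of
any $\theta_f$. We must show that $u=0$.

In (1) take $L=\co_X$, and let $Q$ be the resolution of $f_*L$. In the bounded
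case, truncate the $y_\lambda$ so that their terms vanish below degree $l$. In
either case each term of $\Hom^\bullet(Q,-)$ now involves only finitely many of
the finitely generated modules $Q^a$, and so commutes with the coproduct. Thus
$H^*(X,u)=0$, and $u=0$ because $X$ is affine.

In (2) take $L=\co(-k)$ for $k\ge0$. Its direct image is a suspension of a
finitely generated free module \cite[III, 2.1.12]{EGA}. Hence $H^*(X,u(k))=0$
for all $k\ge0$. If $T_i$ is a homogeneous coordinate, the \v Cech complex
shows that the cohomology of $u$ on the affine set $T_i\ne0$ is the direct
limit of these groups under multiplication by $T_i$. Again $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{proper}]
By Lemma~\ref{rules}(3) we may assume $Y$ affine. Products will be taken over
$Y$. Choose an affine cover $X=U_1\cup\dots\cup U_n$ and closed immersions
$\iota_i:U_i\la\ak^m_Y$, with the same $m\ge1$ for all $i$, and view $\ak^m_Y$
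as open in $\pp^m_Y$. By Lemma~\ref{pieces}, it suffices to prove that
$j_{\sigma*}z$ is good for $f$ when $\sigma\neq\emptyset$ and
$z\in D(U_\sigma)$ is acyclic off the closed subset
\[
T=U_\sigma\setminus\bigcup_{i\notin\sigma}U_i .
\]
Put $P=\prod_{i\in\sigma}\pp^m_Y$, and consider the diagram
\[
\begin{CD}
U_\sigma @>{s}>> X\times P @>{q}>> P\\
@. @V{p}VV @VV{h}V\\
@. X @>{f}>> Y
\end{CD}
\]
where the components of $s$ are $j_\sigma$ and the $\iota_i$, $i\in\sigma$.
The maps $p$ and $h$ are composites of projections from projective spaces, so
they are good. Since $j_{\sigma*}z=p_*s_*z$, Lemma~\ref{rules}(1) reduces us to
showing that $s_*z$ is good for $fp=hq$. By Lemma~\ref{rules}(2), it is enough
that $s_*z$ be good for $q$. This question is local on $P$.

For $i\in\sigma$, let $P_i\subset P$ be the open set where the $i$th component
lies in $\ak^m_Y$. Let
\[
G_i=U_i\times_{\pp^m_Y}P\subset U_i\times P
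\]
be the closed subscheme of pairs $(u,\xi)$ with $\xi_i=\iota_i(u)$. It is
contained in $U_i\times P_i$, and the morphism $s$ factors through it.

\smallskip
\emph{Over $P_i$ the complex $s_*z$ is good.} Consider
\[
G_i\stackrel e\la X\times P_i\stackrel{q_i}\la P_i .
\]
The composite $q_ie$ is the base change of $\iota_i$ along the flat map
$P_i\la\ak^m_Y$. It is therefore a closed immersion, and is good by
Reminder~\ref{pc} and Lemma~\ref{examples}(1). As $q_i$ is separated, $e$ is a
closed immersion too. Its image lies in the open set $U_i\times P_i$, where it
is cut out by the regular sequence $t_k-\iota_i^*t_k$, the $t_k$ being the
coordinates on $\ak^m_Y$. Using the Koszul resolution, we see that $e$ is also
good. By Lemma~\ref{rules}(1), every complex of the form $e_*z'$ is good for
$q_i$. The restriction of $s_*z$ to $X\times P_i$ has this form, since $s$
factors through $e$.

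\smallskip
\emph{Near any other point of $P$ the complex $s_*z$ vanishes.} Let $Z$ be the
closure of $s(T)$ in $X\times P$, so that $s_*z$ is acyclic off $Z$. If
$i\notin\sigma$, the open set $U_i\times P$ misses $s(T)$, and hence misses
$Z$. If $i\in\sigma$, then $Z\cap(U_i\times P)\subset G_i$, because $G_i$ is
closed in $U_i\times P$ and contains $s(T)$. Since the $U_i$ cover $X$, it
follows that
\[
q(Z)\subset\bigcup_{i\in\sigma}P_i .
\]
But $f$ is proper, so $q(Z)$ is closed. Thus a point of $P$ lying in none of
the $P_i$ has an affine neighbourhood which misses $q(Z)$, and over this
neighbourhood $s_*z=0$.

\smallskip
The $P_i$ and finitely many such neighbourhoods cover $P$. By
Lemma~\ref{rules}(3), $s_*z$ is good for $q$.
\end{proof}

\begin{remark}
The case of Kiehl's theorem quoted in \cite[Example 5.2]{N1} is now a
corollary. Let $f$ be as in Theorem~\ref{main}(iii), with $Y$ affine, and let
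$x$ be perfect. Then $\Hom(f_*x,-)=\Hom(x,f^!(-))$ respects coproducts. So
$f_*x$ is a compact object in the derived category of a ring, that is, a
perfect complex. We make no use of this.
\end{remark}

\section{A sheaf version}\label{sheaf}

In this section $f$ is any good morphism, and $V\subset Y$ is open and
quasi-compact. The complex $y\in D(Y)$ is arbitrary in the unbounded case, and
bounded below in the bounded case.

\begin{lemma}\label{support}
If $y$ is acyclic on $V$, then $f^!y$ is acyclic on $f^{-1}V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{pieces} we may assume that $y$ is a direct image from an affine
open $W\subset Y$. By \eqref{open} we may then replace $f$ by $f_W$, which is
good. So let $Y=\Spec A$. Covering $V$ by principal open sets, we may also
assume that $V=\Spec A[1/a]$.

For a complex $u$ on $X$ or on $Y$, the map
\[
1-a\cdot\mathrm{shift}:\ \bigoplus_{k\ge0}u\la\bigoplus_{k\ge0}u
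\]
is injective with cokernel $u[1/a]$. It is therefore invertible in the derived
category exactly when $u$ is acyclic on the set $a\ne0$. The functor $f^!$ is
$A$-linear and respects the coproduct $\bigoplus_ky$, so it takes this map for
$y$ to this map for $f^!y$. The first is invertible, hence so is the second.
\end{proof}

Let $\varepsilon:f_*f^!y\la y$ be the counit of adjunction. The map
\eqref{duality} is, by definition, the natural map
$f_*\RHom(x,f^!y)\la\RHom(f_*x,f_*f^!y)$ followed by the map induced by
$\varepsilon$.

\begin{theorem}\label{local}
The map \eqref{duality} is an isomorphism for every $x\in D(X)$. The base
change map $j'^*f^!y\la f_V^!j^*y$, adjoint to $j^*\varepsilon$, is also an
isomorphism.
\end{theorem}

\begin{proof}
Applying $H^0(V,-)$ to \eqref{duality} gives the map
\[
\psi_y:\Hom(j'^*x,j'^*f^!y)\la\Hom(j^*f_*x,j^*y),\qquad
\alpha\mapsto j^*\varepsilon\circ f_{V*}\alpha .
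\]
It suffices to show that $\psi_y$ is bijective for all $x$, $y$ and $V$. This
gives the first assertion because the sets $V$ form a basis of the topology. It
gives the second by Yoneda's lemma, because every object of $D(f^{-1}V)$ has
the form $j'^*x$.

There is a triangle $y'\to y\to j_*j^*y\to\Sigma y'$, with $y'$ acyclic on $V$
and bounded below if $y$ is. By Lemma~\ref{support}, the source and target of
$\psi_{y'}$ both vanish. By the five lemma we may therefore assume $y=j_*w$.
Then $f^!y=j'_*f_V^!w$ is likewise a direct image from the open set $f^{-1}V$.
Hence in the commutative square
\[
\begin{CD}
\Hom(x,f^!y) @>{\sim}>> \Hom(f_*x,y)\\
@VVV @VVV\\
\Hom(j'^*x,j'^*f^!y) @>{\psi_y}>> \Hom(j^*f_*x,j^*y)
\end{CD}
\]
both vertical restriction maps are bijective, and so is $\psi_y$.
\end{proof}

Together with Theorem~\ref{proper}, the bounded case proves
Theorem~\ref{main}(ii). The unbounded case proves the first assertion of
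Theorem~\ref{main}(iv). The restriction on $y$ in (ii) cannot be dropped; see
\cite[Example 6.5]{N1}.

\section{The dualizing complex}\label{dualizing}

Suppose that $Y$ is affine, and that we are given a natural transformation
between triangulated functors on $D(Y)$ which respect coproducts. If it is
invertible at $\co_Y$, then it is invertible everywhere. The reason is that any
complex of modules has a resolution which is an increasing countable union of
finite extensions of sums of suspensions of the ring.

A first instance, for arbitrary $Y$, is that the projection map
$y\otimes f_*x\la f_*(f^*y\otimes x)$ is an isomorphism. Indeed, the question
is local on $Y$, and both sides respect coproducts in $y$. We may therefore
define $\chi_y:f^*y\otimes f^!\co_Y\la f^!y$ as the adjoint of
\begin{equation}\label{chi}
f_*(f^*y\otimes f^!\co_Y)\simeq y\otimes f_*f^!\co_Y
\xrightarrow{\ 1\otimes\varepsilon\ }y .
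\end{equation}

\begin{theorem}
If $f^!$ respects coproducts, then $\chi_y$ is an isomorphism for all $y$.
Conversely, if $f^!$ is isomorphic to $f^*(-)\otimes f^!\co_Y$, then it
respects coproducts.
\end{theorem}

\begin{proof}
The converse holds because $f^*$ and $\otimes$ respect coproducts. Suppose then
that $f^!$ respects coproducts, so that $f$ is good in the unbounded case, and
let $V\subset Y$ be an affine open set. Theorem~\ref{local} identifies
$j'^*f^!$ with $f_V^!j^*$, compatibly with the counits. Thus \eqref{chi}
restricts to the corresponding map for $f_V$, and $\chi_y$ restricts to
$\chi_{j^*y}$. Since $f_V$ is good, we may assume $Y$ affine. Now $\chi$ is a
natural transformation between triangulated functors which respect coproducts,
and at $\co_Y$ it is the identity.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
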